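\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Fibering Random Coxeter Groups via the Local Lemma]{Fibering Random Right-Angled Coxeter Groups via the Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Fiz Pontiveros, Glebov, and Karpas: asymptotically almost surely, the Right-Angled Coxeter groups along the random graph process virtually algebraically fiber at exactly those times when the graph has minimum degree at least $2$ and is not complete. One application of the Lov\'asz Local Lemma replaces the main technical part of the original proof, and a single construction then works from the hitting time up to edge density $0.998$.
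\end{abstract}

\maketitle

\section{Introduction}

We say that a group \emph{virtually algebraically fibers} when one of its finite index subgroups maps onto $\ZZ$ with finitely generated kernel. The name reflects a theorem of Stallings~\cite{Sta}, which relates such maps on $3$-manifold groups to fibrations over the circle.

The \emph{Right-Angled Coxeter group} of a finite graph $G=(V,E)$ is
\[K(G)=\left\langle V \;\middle|\; v^2=1 \text{ for } v\in V,\quad uv=vu \text{ for } \{u,v\}\in E\right\rangle.\]
Taking $G$ at random gives a model of random groups, studied for example in~\cite{BFHS,CF,DK}. Using Bestvina--Brady Morse theory~\cite{BB}, Jankiewicz, Norin, and Wise~\cite{JNW} showed that $K(G)$ virtually algebraically fibers whenever $G$ carries a combinatorial structure called a legal system. They found legal systems in $\cG(n,p)$ for $p$ down to order $\sqrt{\log n/n}$. Fiz Pontiveros, Glebov, and Karpas then obtained the sharp result.

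\begin{theorem}[Fiz Pontiveros--Glebov--Karpas~\cite{FGK}]\label{Main}
Let $G_0,\ldots,G_{\binom n2}$ be the random graph process on $n$ vertices, and let $T$ be the first time at which the minimum degree is $2$. Then a.a.s., for all $m$ simultaneously,
\[K(G_m)\text{ virtually algebraically fibers}\iff T\leq m<\tbinom n2.\]
In particular, if $G\sim\cG(n,p)$ with
\[\frac{\log n+\log\log n+\omega(1)}{n}\leq p<1-\omega(n^{-2}),\]
then a.a.s.\ $K(G)$ virtually algebraically fibers.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{Main}. To build a legal system, one colours the graph properly and looks for a set of vertices that stays connected when it is complemented within any collection of colour classes. For $3\log n/n\leq p\leq 0.99$ it is shown in~\cite{FGK}, by a union bound, that a uniformly random set will do; Schesler and Zaremsky~\cite{SZ} give a general form of this counting argument. Near time $T$ a random set fails, and most of the work in~\cite{FGK} goes into repairing it. Besides the vertices of low degree, there is a second, random, family of exceptional vertices. Its local structure is controlled through stochastic domination, $K_{2,3}$-freeness and an approximate independence argument for $1000$-tuples, and the set is then altered around each of its members.

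Our point is that no repair is needed. Whether a vertex belongs to the second family depends only on the random choices at its neighbours, so by the Local Lemma this family can be taken to be \emph{empty} (Lemma~\ref{split}). Since this asks very little of the graph, the separate argument for $3\log n/n\leq p\leq0.99$ disappears as well. Moreover, a crude greedy colouring is enough, where~\cite{FGK} relies on the theorem of Krivelevich and Patk\'os~\cite{KP} on equitable colourings.

We keep from~\cite{FGK} the idea of reserving two neighbours for each vertex of low degree, the way connectivity is deduced from minimum degree, and the use of a maximal matching of non-edges in very dense graphs. All of these steps are proved here. The only result on random graphs that we quote in the proof is the classical threshold for minimum degree $2$, and we do not use Kielak's $\ell^2$-criterion for fibering~\cite{Kie}. The proof also covers two points in the statement that are not spelled out in~\cite{FGK}: it treats all $m$ at once, and for $m<T$ it excludes fibering itself, as opposed to the existence of a legal system.

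In Section~\ref{sec:legal} we recall legal systems and prove the `only if' part of the theorem. Section~\ref{sec:dense} deals with the end of the process. Section~\ref{sec:construction} contains the application of the Local Lemma, and in Section~\ref{sec:proof} we use it to finish the proof.

\subsection{Notation}
We write $V$ for the vertex set, $N(v)$ for the neighbourhood of $v$, and $\delta$, $\Delta$, $\chi$ for minimum degree, maximum degree and chromatic number. A set of vertices is \emph{connected} if it is non-empty and induces a connected graph. Symmetric difference is denoted by $\sd$, logarithms are natural, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

Give the pairs of vertices independent uniform labels in $[0,1]$, and let $G(p)$ consist of the pairs with label at most $p$. Then $G(p)\sim\cG(n,p)$, and as $p$ grows $G(p)$ runs through the random graph process $G_0\subset G_1\subset\cdots$. We use the Chernoff bounds
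\begin{equation}\label{chernoff}
\prob{\Bin(k,q)\geq x}\leq\left(\frac{ekq}{x}\right)^x,\qquad
\prob{\Bin(k,\tfrac12)\leq \tfrac k2-x}\leq e^{-2x^2/k},
\end{equation}
which hold for all $x>0$.

\section{Legal Systems}\label{sec:legal}

\begin{definition}[\cite{JNW}]
A \emph{move} at a vertex $v$ is a set $M_v\subseteq V$ that contains $v$ and none of its neighbours. Given moves $\cM=\{M_v:v\in V\}$, the \emph{orbit} of $S\subseteq V$ consists of all sets obtained from $S$ by repeatedly taking symmetric differences with moves. We call $(G,S,\cM)$ a \emph{legal system} if $X$ and $V\setminus X$ are connected for every $X$ in the orbit of $S$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3 and Corollary 4.4]{JNW}}]\label{JNW}
If a finite graph $G$ has a legal system, then $K(G)$ virtually algebraically fibers.
\end{theorem}

We only need the coloured systems of~\cite{JNW}, in which $V$ is partitioned into independent sets, called \emph{classes}, and $M_v$ is the class of $v$. The orbit of $S$ then consists of the sets $S\sd A$ with $A$ a union of classes. It is closed under complementation, which gives the following.

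\begin{observation}\label{coloured}
Let $V$ be partitioned into independent classes and let $S\subseteq V$. If $S\sd A$ is connected for every union of classes $A$, then $G$ has a legal system.
\end{observation}

For the negative part of Theorem~\ref{Main} we use two textbook facts about ends of finitely generated groups~\cite[I.8.29 and I.8.32]{BH}. The number of ends does not change on passing to a subgroup of finite index; and an amalgam $A*_CB$ with $C$ finite, $[A:C]\geq3$ and $[B:C]\geq2$ has infinitely many ends.

\begin{proposition}\label{necessary}
Let $G$ have $n\geq4$ vertices. If $G$ is complete or $\delta(G)\leq1$, then $K(G)$ does not virtually algebraically fiber.
\end{proposition}

\begin{proof}
If $G$ is complete then $K(G)$ is finite. If $v$ has degree at most $1$, then $C=\langle N(v)\rangle$ has order at most $2$, and the presentation shows that
\[K(G)=K(G-v)*_C(C\times\ZZ_2).\]
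As $|K(G-v)|\geq2^{n-1}\geq8$, every finite index subgroup of $K(G)$ has infinitely many ends.

It remains to recall why a group $L\rtimes\ZZ$ with $L$ finitely generated has at most two ends. This is clear if $L$ is finite. Otherwise, take the Cayley graph given by generators of $L$ and of $\ZZ$. The left cosets of $L$ and of $\ZZ$ are connected, there are infinitely many of each kind, and two cosets of different kinds meet in exactly one point. So the union of the cosets avoiding a given finite set is connected and cofinite, and the group has one end.
\end{proof}

\section{Very dense regime}\label{sec:dense}

Here we use the same system as~\cite[Section 3]{FGK}, but check it with a condition that involves only the maximum degree of the complement.

\begin{theorem}\label{dense}
A.a.s.\ every $G_m$ with $1\leq\binom n2-m\leq n^2/500$ has a legal system.
\end{theorem}

\begin{proof}
Let $t=\binom n2-m$, let $H_t$ be the complement of $G_m$, and put $k=\Delta(H_t)$. We first show that $G_m$ has a legal system if $k=1$ or $t>4k^2$.

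Take a maximal matching $F$ in $H_t$. Let the classes be the edges of $F$ and the remaining single vertices, and let $S$ consist of one end of each edge of $F$. Every $X$ in the orbit of $S$ contains exactly one end of each edge of $F$. If $k=1$, then $F$ contains all edges of $H_t$, so $X$ is a non-empty clique of $G_m$. If $t>4k^2$, then $|X|\geq|F|\geq t/(2k)>2k$, since every edge of $H_t$ meets an edge of $F$. Hence any two vertices of $X$ that are non-adjacent in $G_m$ have a common $G_m$-neighbour in $X$. In both cases Observation~\ref{coloured} applies.

The graphs $H_t$ increase with $t$. So if the conclusion fails, then $\Delta(H_{t_k})\geq k$ for some $k\geq2$, where $t_k=\min\{4k^2,\lfloor n^2/500\rfloor\}$. As $H_t$ is a uniformly random graph with $t$ edges, this has probability at most
\[\sum_{k\geq2}n\binom{n-1}{k}\left(\frac{t_k}{\binom n2}\right)^k\leq n\sum_{k\geq2}\left(\frac{2et_k}{kn}\right)^k.\]
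For $k\leq n^{1/4}$ the last fraction is at most $8en^{-3/4}$. It is less than $1/2$ for every $k$, because $t_k\leq\sqrt{4k^2\cdot n^2/500}$. The total is therefore $O(n^{-1/2})$.
\end{proof}

\section{Construction}\label{sec:construction}

We now construct the initial set for the rest of the process. We want each vertex of large degree to keep many neighbours in every set of the orbit. Near time $T$, the probability that a random set fails at a given vertex is too large for a union bound over $V$. It is, however, exponentially small in the degree, which is far more than the Local Lemma requires.

\begin{theorem}[Local Lemma~\cite{EL}; see {\cite[Corollary 5.1.2]{AS}}]\label{LLL}
Consider finitely many events, each of probability at most $q$ and each mutually independent of all but at most $D$ of the others. If $eq(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

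Splitting neighbourhoods is a standard use of this theorem. The next lemma does it for a whole orbit at once.

\begin{lemma}\label{split}
Let $G$ be a graph and $r$ a positive integer with $e\Delta(G)^2\leq2^r$. Let $U\subseteq V$, and let $\cA$ be a family of at most $4^r$ subsets of $U$. Then there is a set $R\subseteq U$ such that every vertex with at least $8r$ neighbours in $U$ has at least $r$ neighbours in $R\sd A$, for every $A\in\cA$.
\end{lemma}

\begin{proof}
Choose $R\subseteq U$ uniformly at random. For a vertex $v$ with at least $8r$ neighbours in $U$, let $B_v$ be the event that $|N(v)\cap(R\sd A)|<r$ for some $A\in\cA$. Each $R\sd A$ is a uniformly random subset of $U$, so by~\eqref{chernoff},
\[\prob{B_v}\leq4^r\,\prob{\Bin(8r,\tfrac12)\leq r}\leq4^re^{-9r/4}\leq2^{-r}.\]
The event $B_v$ is determined by $R\cap N(v)$, and at most $\Delta(G)^2$ vertices, counting $v$ itself, have a neighbour in $N(v)$. Now apply Theorem~\ref{LLL}.
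\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We first turn Lemma~\ref{split} into a deterministic criterion for a legal system, and then verify the criterion along the process.

\subsection{Pseudorandom graphs}

\begin{theorem}\label{criterion}
Let $G$ be a graph and $r\geq3$ an integer. Call a vertex \emph{low} if its degree is less than $9r$, and \emph{high} otherwise. Suppose that
\begin{enumerate}[(i)]
\item\label{mindeg} $\delta(G)\geq2$;
\item\label{maxdeg} $e\Delta(G)^2\leq2^r$;
\item\label{conn} every non-empty induced subgraph of minimum degree at least $r$ is connected;
\item\label{chrom} $\chi(G)\leq2r$;
\item\label{far} no low vertex lies in a triangle, and distinct low vertices are at distance at least $5$.
\end{enumerate}
Under these assumptions $G$ has a legal system.
\end{theorem}

\begin{proof}
For each low vertex $v$ choose two neighbours $v^+$ and $v^-$. By~\eqref{far}, these are high and non-adjacent, the triples $\{v,v^+,v^-\}$ are disjoint, and no vertex has neighbours in two triples. Let $U$ be the set of vertices outside the triples. Then all vertices of $U$ are high, and every high vertex of $G$ has at least $9r-3\geq8r$ neighbours in $U$.

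Partition $U$ into at most $2r$ independent classes, let $\cA$ be the family of unions of these classes, and take $R$ from Lemma~\ref{split}. Complete the partition of $V$ with the classes $\{v\}$ and $\{v^+,v^-\}$ for each low $v$, and set
\[S=R\cup\{v^+:v\text{ is low}\}.\]

Let $X$ be in the orbit of $S$. Then $X\cap U=R\sd A$ for some $A\in\cA$, so every high vertex has at least $r$ neighbours in $X\cap U$. As high vertices exist, $X\cap U$ is non-empty, and by~\eqref{conn} it is connected. Thus all high vertices of $X$ lie in one component of $G[X]$. Finally, for each low $v$ the set $X$ contains one of the high vertices $v^+$, $v^-$. Hence $X$ is connected, and Observation~\ref{coloured} applies.
\end{proof}

\subsection{Putting the pieces together}

To treat all times simultaneously, we check the criterion on an entire interval $[p,2p]$ of densities.

\begin{lemma}\label{random}
Let $\log n/n\leq p\leq0.499$, and put $d=np$ and $r=\lceil d/100\rceil$. With probability $1-e^{-\Omega(d)}$, uniformly in $p$, every graph $G$ with $G(p)\subseteq G\subseteq G(2p)$ satisfies Properties~\eqref{maxdeg}--\eqref{far}.
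\end{lemma}

\begin{proof}
Note that $n\leq e^d$. We assume that $n$, and hence $d$, is large, and we put $s=nd^{-1/3}$.

\smallskip
\emph{Property~\eqref{maxdeg}.} By~\eqref{chernoff}, we have $\Delta(G(2p))\leq d^2$ except with probability at most $n(2e/d)^{d^2}\leq e^{-d}$. This suffices, as $ed^4\leq2^r$.

\smallskip
\emph{Property~\eqref{conn}.} Consider the following two statements.
\begin{enumerate}[(a)]
\item Every non-empty set of at most $s$ vertices induces in $G(2p)$ a graph of minimum degree less than $r$.
\item Any two disjoint sets of more than $s$ vertices each are joined by an edge of $G(p)$.
\end{enumerate}
A set of size $a$ violating (a) spans at least $ra/2$ edges, whereas the expected number is at most $a^2p$. Since $2eap/r\leq200ed^{-1/3}=o(1)$, the bound~\eqref{chernoff} shows that (a) fails with probability at most
\[\sum_{1\leq a\leq s}n^a\left(\frac{2eap}{r}\right)^{ra/2}\leq\sum_{a\geq1}e^{da}e^{-2da}=O(e^{-d}).\]
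Statement (b) fails with probability at most $4^ne^{-ps^2}=4^ne^{-nd^{1/3}}\leq e^{-d}$. Now if an induced subgraph of $G$ has minimum degree at least $r$, then each of its components has more than $s$ vertices by (a), so there is only one by (b).

\smallskip
\emph{Property~\eqref{chrom}.} We use the classical greedy argument (compare~\cite{GM,SU}). Expose $G(2p)$ one vertex at a time. Give each vertex the first of $r$ colours that is absent from its earlier neighbours, and leave it uncoloured if there is none. Put $q=1-2p$. Given the past, with colour classes of sizes $c_1,\ldots,c_r$, the next vertex is left uncoloured with probability
\[\prod_{i=1}^r(1-q^{c_i})\leq\exp\Big(-\sum_{i=1}^rq^{c_i}\Big)\leq\exp\big(-rq^{n/r}\big)=e^{-\Omega(d)}.\]
The second inequality is convexity. For the last step, $p\leq0.499$ gives $q\geq e^{-13p}$, and $np/r\leq100$, so $q^{n/r}$ is bounded away from $0$. By Markov's inequality, at most $s$ vertices are left uncoloured, except with probability $d^{1/3}e^{-\Omega(d)}=e^{-\Omega(d)}$. By (a), these vertices can be ordered so that each has fewer than $r$ neighbours before it, so $r$ further colours suffice for them.

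\smallskip
\emph{Property~\eqref{far}.} A low vertex of $G$ has degree less than $9r\leq d/10$ in $G(p)$. Fix a set $W$ of at most five vertices, and for $v\in W$ let $Y_v$ count the neighbours of $v$ in $G(p)$ outside $W$. The variables $Y_v$ and the labels of the pairs inside $W$ are mutually independent, and
\[\prob{Y_v\leq d/10}\leq10^{d/10}\,\mathbb{E}\big[10^{-Y_v}\big]\leq10^{d/10}(1-0.9p)^{n-5}=O(e^{-2d/3}).\]
If~\eqref{far} fails for $G$, then some such $W$ is the vertex set of a triangle of $G(2p)$ with $Y_v\leq d/10$ at one vertex, or of a path of $G(2p)$ of length $1\leq\ell\leq4$ with $Y_v\leq d/10$ at both ends. The probability of this is at most
\[(2d)^3\,O(e^{-2d/3})+\sum_{\ell=1}^4n(2d)^\ell\,O(e^{-4d/3})=O(d^4e^{-d/3}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Proposition~\ref{necessary} excludes fibering for $m<T$ and for $m=\binom n2$. By Theorem~\ref{JNW}, it remains to find legal systems at all other times. We use the theorem of Erd\H{o}s and R\'enyi~\cite{ER} that, when $np=\log n+\log\log n+\gamma_n$, the probability of $\delta(G(p))\geq2$ tends to $0$ if $\gamma_n\to-\infty$ and to $1$ if $\gamma_n\to\infty$.

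Cover $I=[\log n/n,\,0.998]$ by $O(\log n)$ intervals $[p,2p]\subseteq I$. On each of them the conclusion of Lemma~\ref{random} fails with probability at most $n^{-\Omega(1)}$. Hence, by Theorem~\ref{criterion}, a.a.s.\ every $G(p)$ with $p\in I$ and $\delta(G(p))\geq2$ has a legal system.

Furthermore, a.a.s.\ $\delta(G(\log n/n))\leq1$ and $G(0.998)$ has $(1+o(1))n^2/1000$ non-edges. In that case each $G_m$ with $T\leq m<\binom n2$ either equals $G(p)$ for some $p\in I$, or has at most $n^2/500$ non-edges and is covered by Theorem~\ref{dense}. This proves the first assertion.

For $p$ as in the second assertion, a.a.s.\ $G(p)$ has minimum degree at least $2$, and it is complete with probability $p^{\binom n2}=o(1)$. So a.a.s.\ $G(p)=G_m$ for some $T\leq m<\binom n2$, and the first assertion applies.
\end{proof}

\begin{remark}
Theorem~\ref{criterion} also gives a positive answer to~\cite[Problem 8.8]{JNW}: for every sufficiently large fixed $d$, a random $d$-regular graph a.a.s.\ has a legal system. Take $r=\lfloor d/9\rfloor$, so that no vertex is low and~\eqref{mindeg}, \eqref{maxdeg} and~\eqref{far} hold. A.a.s.\ the chromatic number is $O(d/\log d)$~\cite{FL}, which gives~\eqref{chrom}, and the second largest adjacency eigenvalue is at most $2\sqrt{d-1}+1<r$~\cite{Fri}. The latter gives~\eqref{conn} by interlacing, since a disconnected graph of minimum degree at least $r$ has two eigenvalues that are at least $r$.
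\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BFHS} J.~Behrstock, V.~Falgas-Ravry, M.~F. Hagen, and T.~Susse, Global structural properties of random graphs, \emph{Int. Math. Res. Not.} (2018), 1411--1441.

\bibitem{BB} M.~Bestvina and N.~Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} 129 (1997), 445--470.

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem{CF} R.~Charney and M.~Farber, Random groups arising as graph products, \emph{Algebr. Geom. Topol.} 12 (2012), 979--995.

\bibitem{DK} M.~W. Davis and M.~Kahle, Random graph products of finite groups are rational duality groups, \emph{J. Topol.} 7 (2014), 589--606.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on $3$-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

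\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi, On the strength of connectedness of a random graph, \emph{Acta Math. Acad. Sci. Hungar.} 12 (1961), 261--267.

\bibitem{FGK} G.~Fiz Pontiveros, R.~Glebov, and I.~Karpas, Virtually fibering random right-angled Coxeter groups, arXiv:1703.01207 (2017).

\bibitem{Fri} J.~Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008), no.~910.

\bibitem{FL} A.~M. Frieze and T.~{\L}uczak, On the independence and chromatic numbers of random regular graphs, \emph{J. Combin. Theory Ser. B} 54 (1992), 123--132.

\bibitem{GM} G.~R. Grimmett and C.~J.~H. McDiarmid, On colouring random graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 313--324.

\bibitem{JNW} K.~Jankiewicz, S.~Norin, and D.~T. Wise, Virtually fibering right-angled Coxeter groups, \emph{J. Inst. Math. Jussieu} 20 (2021), 957--987; arXiv:1711.11505.

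\bibitem{Kie} D.~Kielak, Residually finite rationally solvable groups and virtual fibring, \emph{J. Amer. Math. Soc.} 33 (2020), 451--486.

\bibitem{KP} M.~Krivelevich and B.~Patk\'os, Equitable coloring of random graphs, \emph{Random Structures Algorithms} 35 (2009), 83--99.

\bibitem{SZ} E.~Schesler and M.~C.~B. Zaremsky, Random subcomplexes of finite buildings, and fibering of commutator subgroups of right-angled Coxeter groups, arXiv:2107.10958 (2021).

\bibitem{SU} E.~Shamir and E.~Upfal, Sequential and distributed graph coloring algorithms with performance analysis in random graph spaces, \emph{J. Algorithms} 5 (1984), 488--501.

\bibitem{Sta} J.~Stallings, On fibering certain $3$-manifolds, in \emph{Topology of $3$-Manifolds and Related Topics}, Prentice-Hall, 1962, 95--100.

\end{thebibliography}

\end{document}
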